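\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{rrule}{Reduction Rule}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Match}{\textsc{Matching}}
\newcommand{\BipMatch}{\textsc{Bipartite Matching}}

\title{Short Proofs of Fast Kernelization \\ for Maximum Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mertzios, Nichterlein, and Niedermeier proved that maximum-cardinality matching on $n$-vertex graphs with feedback vertex number~$k$ has a kernel of size~$2^{O(k)}$ that is computable in $O(kn)$~time.
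We give a short proof of this theorem.
It rests on the fact that a shortest augmenting path uses at most two non-matching edges of any complete bipartite subgraph.
We also give a short proof of their second main result, a linear-time kernel for bipartite graphs at vertex deletion distance~$k$ from chain graphs, and lower its number of vertices from~$O(k^3)$ to~$O(k^2)$.
\end{abstract}

\section{Introduction}

In 1965, Edmonds~\cite{Edm65} gave what he called a ``good algorithm'' for finding a largest set of disjoint edges in a graph.
For graphs with $n$~vertices and $m$~edges, the classical time bound for this task is~$O(m\sqrt n)$~\cite{MV80}, and a randomized $(n+m)^{1+o(1)}$-time algorithm has recently been announced~\cite{OAI26}.
The ``FPT in P'' program~\cite{GMN17} asks for bounds that depend on the structure of the input.
Such bounds are known for treedepth~\cite{IOO18}, modular-width~\cite{CDP19}, and several vertex deletion distances~\cite{HK19}.

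Mertzios, Nichterlein, and Niedermeier~\cite{MNN20} studied fast \emph{kernelization} for the following decision problem, whose restriction to bipartite graphs is called \BipMatch.

\begin{center}
\begin{tabular}{@{}ll@{}}
\multicolumn{2}{@{}l}{\Match}\\[2pt]
\textbf{Input:} & A graph~$G=(V,E)$ and an integer~$s\ge 0$.\\
\textbf{Question:} & Does $G$ have $s$ pairwise disjoint edges?
\end{tabular}
\end{center}

\noindent
Their main theorem for general graphs is a kernel of size~$2^{O(k)}$, computable in $O(kn)$~time, where $k$~is the feedback vertex number.
The difficulty lies in the running time.
As they point out, $O(k)$~augmentations solve the problem in $O(k(n+m))$~time, but $m$~can be of order~$kn$, so this gives only~$O(k^2n)$.
An almost-linear bound does not suffice either, since for fixed~$k$ the time must be linear.
Their proof has six steps, which successively bound the free leaves, the bottommost leaves, and the long paths of the forest.
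Their second main result is a linear-time kernel for \BipMatch{} with $O(k^3)$~vertices, where $k$~is now the vertex deletion distance to chain graphs.
Later work sharpened their warm-up kernel for the feedback edge number~\cite{KKNNZ21}, but we know of no other proof of either main result.

\paragraph{Our contributions.}
We give short deterministic proofs of both main results, with smaller kernels (see Table~\ref{tab:results}).
No lemma of~\cite{MNN20} is assumed.

\begin{table}[t]
\caption{The two kernels. In each row, $\ell\le 4k$ is the size of the computed deletion set.}
\label{tab:results}
\centering\small
\begin{tabular}{lllll}
\toprule
Parameter~$k$ & running time & kernel in~\cite{MNN20} & kernel here & \\
\midrule
\multicolumn{5}{l}{\Match}\\
Feedback vertex number & $O(kn)$ & size $O(\ell^3 2^\ell)$ & size $O(\ell^2 2^\ell)$ & (Theorem~\ref{thm:fvs})\\
\midrule
\multicolumn{5}{l}{\BipMatch}\\
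Distance to chain graphs & $O(n+m)$ & $O(\ell^3)$ vertices & $O(\ell^2)$ vertices & (Theorem~\ref{thm:chain})\\
\bottomrule
\end{tabular}
\end{table}

Both proofs show that an instance which is too large to be a kernel can be \emph{solved} in the allowed time.
For a feedback vertex set~$X$ (Section~\ref{sec:general}), the edges leaving~$X$ split into at most $2^{|X|}$ complete bipartite graphs.
When searching for a single augmenting path, each of them can be replaced by a gadget with four new vertices.
On a large instance, this cuts the cost of an augmentation from~$O(kn)$ to~$O(n)$, which is exactly the missing factor.
We never analyze the shape of the forest, and we need no linear-time implementation of the degree-two reduction rule.
For chain graphs (Section~\ref{sec:bipartite}), we keep only a narrow band of the adjacency matrix.
The result is either small or so much sparser than the input that all augmentations fit into linear time.

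Several ingredients are known.
Solving large instances and returning small ones is the standard way to turn an algorithm into a kernel~\cite{CCDF97}; see~\cite{BDE26} for its linear-time form.
Compressing complete bipartite subgraphs to speed up matching is due to Feder and Motwani~\cite{FM95}.
The closest earlier technique is its extension to general graphs by Goldberg and Karzanov~\cite{GK04}, who work with skew-symmetric flows.
Our gadget is an analogue, for ordinary matchings, of their replacing such subgraphs by stars and splitting residual arcs in two.
Shortcutting augmenting paths is a common argument, used for example in~\cite{CDP19,HK19,MNN20}, and Coudert et al.~\cite{CDP19} also search in an auxiliary graph that depends on the current matching.
In Section~\ref{sec:bipartite}, the approach to approximating the parameter, the ``parallel'' matching, and Reduction Rule~\ref{rule:X} come from~\cite{MNN20} and are proved again here.
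The band rule and the density argument replace the rest of that proof.

\section{Preliminaries and basic observations}

\paragraph{Notation and observations.}
Graphs are simple and undirected, and $N(v)$ is the neighborhood of a vertex~$v$.
We write $\nu(G)$ for the size of a maximum matching of~$G$.
A vertex is \emph{free} for a matching~$M$ if no edge of~$M$ contains it.
An \emph{augmenting path} for~$M$ is a simple path that joins two free vertices and whose edges lie alternately outside and inside~$M$.
Exchanging the two kinds of edges along it enlarges~$M$ by one.
A set~$X$ of vertices is a \emph{feedback vertex set} if $G-X$ is a forest, and the \emph{feedback vertex number} is the least size of such a set.

As in~\cite{MNN20}, operations on $O(\log n)$-bit numbers take constant time.
For $k=0$, we read $O(kn)$ as~$O(n)$.
We rely on two classical facts.

\begin{fact}[Berge~\cite{Ber57}; Gabow and Tarjan~\cite{GT85}]\label{fact:aug}
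A matching is maximum exactly when it has no augmenting path.
Given a graph and a matching, one can find an augmenting path, or determine that none exists, in $O(n+m)$~time.
\end{fact}

\begin{fact}[Bar-Yehuda et al.~\cite{BGNR98}]\label{fact:fvs}
A feedback vertex set of at most four times the minimum size can be computed in $O(n+m)$~time.
\end{fact}

An edge at a leaf always belongs to some maximum matching.
Hence a maximum matching of a forest is found in linear time by repeatedly matching a leaf to its neighbor and deleting both.
Moreover, at most $|X|$ edges of a matching meet a vertex set~$X$, which gives the following.

\begin{observation}\label{obs:delete}
For every vertex set~$X$ of~$G$, we have $\nu(G-X)\le\nu(G)\le\nu(G-X)+|X|$.
\end{observation}

\paragraph{Kernelization.}
A \emph{kernelization} maps, in polynomial time, an instance with parameter~$k$ to an instance with the same answer, the \emph{kernel}, whose size and parameter are bounded by a function of~$k$.
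Once the answer is known, we can return a \emph{trivial instance}: the empty graph with $s=0$ or~$s=1$.
We tacitly do so whenever $s$ exceeds the number of vertices, so only the size of the graph needs to be bounded.
All our kernels are induced subgraphs of the input, so the parameter never grows.

\section{Kernelization for Matching on General Graphs}\label{sec:general}

This section treats the parameter ``feedback vertex number''~$k$.
The algorithm has three steps.
\begin{enumerate}
\item Compute a feedback vertex set~$X$ of size $\ell\le 4k$.
\item If $n\le \ell 2^\ell$, then return the input.
\item Otherwise, compute a maximum matching of~$G$ and return the appropriate trivial instance.
\end{enumerate}
The task is to perform Step~3 in $O(kn)$~time.

\paragraph{The auxiliary graph.}
Call an edge between $X$ and $V\setminus X$ a \emph{cross edge}.
For each $Y\subseteq X$, let
\[
V_Y:=\{v\in V\setminus X \mid N(v)\cap X=Y\}.
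\]
Every vertex outside~$X$ lies in exactly one set~$V_Y$.
The cross edges that meet~$V_Y$ are precisely all pairs $\{v,y\}$ with $v\in V_Y$ and~$y\in Y$.

\begin{definition}
Let $M$ be a matching of~$G$.
The graph~$G^M$ arises from~$G$ by deleting all cross edges that are not in~$M$ and adding two links for each $Y\subseteq X$.
Here, a \emph{link for~$Y$} is an edge~$\{p,q\}$ on two new vertices, where $p$ is also joined to every vertex of~$V_Y$ and $q$ is also joined to every vertex of~$Y$.
\end{definition}

Let $L$ be the set of all $2^{\ell+1}$ links.
Then $M\cup L$ is a matching of~$G^M$.
The next two lemmas show that enlarging~$M$ in~$G$ amounts to enlarging $M\cup L$ in~$G^M$.

\begin{lemma}\label{lem:forward}
If $M$ is not a maximum matching of~$G$, then $M\cup L$ has an augmenting path in~$G^M$.
\end{lemma}

\begin{proof}
Let $P=u_1,w_1,u_2,w_2,\dots,u_t,w_t$ be a shortest augmenting path for~$M$ in~$G$.
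Its edges outside~$M$ are the edges~$\{u_i,w_i\}$.
For $i<j$, the vertices $u_i$ and~$w_j$ are not adjacent.
Indeed, an edge $\{u_i,w_j\}$ would lie outside~$M$, because $u_i$ is free or matched to~$w_{i-1}$.
Jumping from $u_i$ to~$w_j$ would then give a shorter augmenting path.

Fix $Y\subseteq X$.
As every vertex of~$V_Y$ is adjacent to every vertex of~$Y$, at most one index~$i$ satisfies $(u_i,w_i)\in V_Y\times Y$, and at most one satisfies $(u_i,w_i)\in Y\times V_Y$.
So each edge $\{v,y\}\notin M$ of~$P$ with $v\in V_Y$ and $y\in Y$ can be given its own link~$\{p,q\}$ for~$Y$.
Replace this edge by the path $v,p,q,y$.
Doing so for all~$Y$ turns~$P$ into an augmenting path for $M\cup L$ in~$G^M$.
\end{proof}

\begin{lemma}\label{lem:back}
Any matching~$M'$ of~$G^M$ can be turned into a matching of~$G$ with at least $|M'|-|L|$ edges, in time linear in the size of~$G^M$.
\end{lemma}

\begin{proof}
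Process the links one by one, and let $\{p,q\}$ be a link for~$Y$.
If two edges of the matching meet~$\{p,q\}$, then they are $\{v,p\}$ and $\{q,y\}$ with $v\in V_Y$ and~$y\in Y$.
Replace them by $\{v,y\}$, which is an edge of~$G$.
If only one edge meets~$\{p,q\}$, then drop it.
Each link costs at most one edge, and the edges stay disjoint.
In the end no new vertex is covered, so all edges belong to~$G$.
\end{proof}

\paragraph{Step 3.}
It remains to observe that $G^M$ is sparse when $n$~is large.

\begin{proposition}\label{prop:solve}
Given a feedback vertex set~$X$ of size~$\ell$ with $n>\ell 2^\ell$, a maximum matching of~$G$ can be computed in $O((\ell+1)n)$~time.
\end{proposition}

\begin{proof}
First compute and store the graphs $G-X$ and~$G[X]$, the sets~$V_Y$, and a maximum matching~$M$ of the forest~$G-X$.
To obtain the sets~$V_Y$, encode each set $N(v)\cap X$ as a number below $2^\ell\le n$ and use bucket sort.
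All this takes $O(n+m)$~time, and $m\le(\ell+1)n$.

Then repeat the following round.
Build~$G^M$ and search it for an augmenting path for~$M\cup L$.
If there is none, then stop; by Lemma~\ref{lem:forward}, $M$~is maximum in~$G$.
Otherwise, augment to get a matching of~$G^M$ with $|M|+|L|+1$ edges.
Lemma~\ref{lem:back} turns it into a matching of~$G$ with at least $|M|+1$ edges, which becomes the new~$M$.
By Observation~\ref{obs:delete}, there are at most $\ell+1$ rounds.

The graph~$G^M$ has $n+2^{\ell+2}$ vertices. It has
\begin{itemize}
\item at most $n$ edges in the forest~$G-X$,
\item at most $\binom{\ell}{2}$ edges inside~$X$ and at most $\ell$ cross edges from~$M$,
\item at most $2n$ edges between $V\setminus X$ and the vertices~$p$, since the sets~$V_Y$ are disjoint, and
\item at most $(\ell+1)2^{\ell+1}$ edges at the vertices~$q$.
\end{itemize}
As $n>\ell2^\ell$, its size is~$O(n)$, and it can be written down in $O(n)$~time from~$M$ and the stored data.
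By Fact~\ref{fact:aug} and Lemma~\ref{lem:back}, each round therefore takes $O(n)$~time.
\end{proof}

The three steps together give the main theorem.

\begin{theorem}\label{thm:fvs}
For graphs with feedback vertex number~$k$, a kernel of size~$2^{O(k)}$ for \Match{} can be computed in $O(kn)$~time.
\end{theorem}

\begin{proof}
Since $m\le(k+1)n$, Steps~1 and~2 take $O(kn)$~time by Fact~\ref{fact:fvs}.
An instance returned in Step~2 has at most $\ell2^\ell$ vertices and $(\ell+1)\ell2^\ell$ edges, where $\ell\le4k$.
Step~3 takes $O(kn)$~time by Proposition~\ref{prop:solve} and returns an equivalent instance of constant size.
\end{proof}

An instance returned in Step~2 can be solved by at most $n\le\ell2^\ell$ applications of Fact~\ref{fact:aug}.
This covers the optimization version as well.

\begin{corollary}
A maximum matching of a graph with feedback vertex number~$k$ can be computed in $O(kn+2^{O(k)})$~time.
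\end{corollary}

\section{Kernelization for Matching on Bipartite Graphs}\label{sec:bipartite}

We turn to the parameter ``distance to chain graphs''.
This section is independent of the previous one.

\paragraph{Definition and computation of the parameter.}
Let $2K_2$ be the graph formed by two disjoint edges.
In a bipartite graph, two vertices of one color class have incomparable neighborhoods exactly when they lie in a common induced~$2K_2$.
A \emph{chain graph} is a bipartite graph~$H$ without an induced~$2K_2$.
Equivalently, its color classes have a \emph{chain numbering} $A=\{a_1,\dots,a_\alpha\}$, $B=\{b_1,\dots,b_\beta\}$, that is, one with
\[
N_H(a_1)\supseteq\dots\supseteq N_H(a_\alpha)
\qquad\text{and}\qquad
N_H(b_1)\supseteq\dots\supseteq N_H(b_\beta).
\]
Bucket sort by degree finds such a numbering in linear time.
The \emph{distance to chain graphs} is the least number of vertices whose deletion leaves a chain graph.
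Following~\cite{MNN20}, we approximate it by collecting disjoint copies of~$2K_2$.

\begin{lemma}\label{lem:approx}
Given a bipartite graph~$G$ at distance~$k$ to chain graphs, one can compute in linear time a set~$X$ of at most $4k$ vertices such that $G-X$ is a chain graph.
\end{lemma}

\begin{proof}
Let $U$ and $W$ be the color classes.
Start with $X=\emptyset$ and remove vertices from a copy of~$G$ by repeating the following step until none is left; degrees and neighborhoods refer to the current copy.
If some vertex is isolated, then discard it.
Otherwise, let $u$ have maximum degree in~$U$.
If $u$ is adjacent to all remaining vertices of~$W$, then discard~$u$.
If not, choose a remaining $w'\in W\setminus N(u)$ and a neighbor~$u'$ of~$w'$.
Since $\deg(u)\ge\deg(u')$, there is some $w\in N(u)\setminus N(u')$.
The vertices $u,w,u',w'$ induce a~$2K_2$; move them to~$X$.

The copies of~$2K_2$ found are disjoint, and every deletion set meets each of them, so $|X|\le 4k$.
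Suppose that $G-X$ had an induced~$2K_2$.
The first of its vertices to be discarded would at that moment have both a neighbor and a non-neighbor in the other class, but no such vertex is discarded.

For the running time, keep the remaining vertices of each class in a doubly linked list and also in buckets by degree.
Degrees only decrease, so tracking the highest nonempty bucket costs $O(n)$ in total.
After marking~$N(u)$, we find~$w'$, if it exists, among the first $\deg(u)+1$ entries of the list of~$W$.
After marking~$N(u')$, we find~$w$ by scanning~$N(u)$.
Thus a step, including all updates, costs $O(1+d)$, where $d$~is the total degree in~$G$ of the vertices it removes.
These costs sum to~$O(n+m)$.
\end{proof}

We also need that a chain graph has a maximum matching of a fixed shape, and that it has many edges if this matching is large.

\begin{lemma}\label{lem:parallel}
Let $H$ be a chain graph with a chain numbering, and let $\mu=\nu(H)$.
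Then the pairs $\{a_i,b_{\mu+1-i}\}$ with $1\le i\le\mu$ form a maximum matching of~$H$, called the \emph{parallel matching}, which can be computed in linear time.
Moreover, $H$ has at least $\mu^2/2$ edges.
\end{lemma}

\begin{proof}
Let $d_i$ be the degree of~$a_i$, so that $N_H(a_i)=\{b_1,\dots,b_{d_i}\}$, and put $d_{\alpha+1}:=0$.
Compute $t:=\min\{i-1+d_i\mid 1\le i\le\alpha+1\}$.
For each~$i$, the set $\{a_1,\dots,a_{i-1},b_1,\dots,b_{d_i}\}$ meets every edge, so $\mu\le t$.
Conversely, $t\le\alpha$ and $d_i\ge t+1-i$ for $1\le i\le t$.
Hence all $t$ pairs $\{a_i,b_{t+1-i}\}$ are edges, and $\mu=t$.
Summing the bounds on~$d_i$ gives at least $\mu(\mu+1)/2$ edges.
\end{proof}

\paragraph{Kernelization overview.}
Fix a set~$X$ of size~$\ell$ such that $H:=G-X$ is a chain graph, fix a chain numbering of~$H$, and let $\mu:=\nu(H)$.
Step~1 deletes all but $O(\ell\mu+\ell^2)$ edges.
In Step~2, we return a kernel if $\mu\le\ell^2$ and solve the instance otherwise.

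\paragraph{Step 1.}
We apply each of the following rules once.
Both refer to the numbering and the value~$\mu$ just fixed.

\begin{rrule}\label{rule:X}
For each $x\in X$ and each class $C\in\{A,B\}$, keep the edges from~$x$ to its $\ell$~neighbors of largest index in~$C$ (to all of them, if there are fewer), and delete the other edges from~$x$ to~$C$.
\end{rrule}

\begin{rrule}\label{rule:band}
Delete every edge $\{a_i,b_j\}$ with $|i+j-(\mu+1)|>\ell$.
\end{rrule}

Let $G'$ be the resulting graph without its isolated vertices.

\begin{lemma}\label{lem:rules}
We have $\nu(G')=\nu(G)$.
The graph~$G'$ has $O(\mu+\ell^2)$ vertices and $O((\ell+1)\mu+\ell^2)$ edges, and it can be computed in linear time.
\end{lemma}

\begin{proof}
For a matching~$M$ of~$G$, let $S$ be the set of vertices of~$H$ that are matched into~$X$; note that $|S|\le\ell$.
Choose a maximum matching~$M$ for which the sum of the indices of the vertices in~$S$ is largest.

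Suppose that Reduction Rule~\ref{rule:X} deletes an edge of~$M$, by symmetry an edge~$\{x,a_i\}$.
Then $x$ has $\ell$~neighbors in~$A$ with index above~$i$.
Since $a_i\in S$, one of them, say~$a_h$, is not in~$S$.
Replace $\{x,a_i\}$ by~$\{x,a_h\}$.
If $a_h$ was matched to some $b\in B$, then also replace $\{a_h,b\}$ by~$\{a_i,b\}$, which is an edge because $N_H(a_i)\supseteq N_H(a_h)$.
This gives a maximum matching with a larger index sum, a contradiction.
So all edges of~$M$ that meet~$X$ are in~$G'$.

The other edges of~$M$ form a maximum matching of~$H-S$.
By Observation~\ref{obs:delete}, their number~$t$ satisfies $\mu-\ell\le t\le\mu$.
The graph $H-S$ inherits a chain numbering by closing the gaps left by~$S$.
Replace these $t$~edges by the parallel matching of~$H-S$.
The two indices of each new edge sum to~$t+1$ in the numbering of~$H-S$.
In the numbering of~$H$, such an edge $\{a_i,b_j\}$ therefore satisfies
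\[
\mu+1-\ell\;\le\; t+1\;\le\; i+j\;\le\; t+1+|S|\;\le\;\mu+1+\ell,
\]
so it survives Reduction Rule~\ref{rule:band}.
Thus $G'$ contains a maximum matching of~$G$.

At most $3\ell^2$ edges of~$G'$ meet~$X$.
Every other edge $\{a_i,b_j\}$ of~$G'$ has $i,j\le\mu+\ell$, and each~$i$ admits at most $2\ell+1$ values of~$j$.
This gives both size bounds.
Finally, the first rule is applied by scanning each class in order of decreasing index, with a counter for each $x\in X$, and the second by one pass over the edges.
\end{proof}

\paragraph{Step 2.}
We now compare the size of~$G'$ with the number of edges of the input.

\begin{theorem}\label{thm:chain}
For bipartite graphs at distance~$k$ to chain graphs, a kernel with $O(k^2)$ vertices for \BipMatch{} can be computed in $O(n+m)$~time.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:approx} to~\ref{lem:rules}, we can compute in linear time a set~$X$ of size $\ell\le4k$, the parallel matching of~$H$, and the graph~$G'$.
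If $\ell=0$, then $\nu(G)=\mu$ and we return a trivial instance.
So let $\ell\ge1$.

If $\mu\le\ell^2$, then $G'$ has $O(\ell^2)$ vertices.
Return $s$ and the subgraph of~$G$ that they induce.
This subgraph contains~$G'$, so its maximum matchings have size~$\nu(G)$.

If $\mu>\ell^2$, then $G'$ has size~$O(\ell\mu)$.
It contains the parallel matching of~$H$, and $\nu(G')=\nu(G)\le\mu+\ell$.
Starting from this matching, at most $\ell+1$ applications of Fact~\ref{fact:aug} in~$G'$ yield a maximum matching of~$G$, and we return a trivial instance.
This takes $O(\ell^2\mu)$~time, and $\ell^2\mu<\mu^2\le2m$ by Lemma~\ref{lem:parallel}.
\end{proof}

In the case $\mu\le\ell^2$, the graph~$G'$ has $O(\ell^3)$ edges, so the same augmentations take $O(\ell^4)$~time.
This improves the bound $O(n+m+k^{7.5})$ of~\cite{MNN20}.

\begin{corollary}\label{cor:chain}
A maximum matching of a bipartite graph at distance~$k$ to chain graphs can be computed in $O(n+m+k^4)$~time.
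\end{corollary}

\section{Conclusion}

Both main results of Mertzios et al.~\cite{MNN20} follow from the ordinary augmenting path algorithm, once it is run on a suitable sparse graph.
For the feedback vertex number, our algorithm leaves instances below the size threshold untouched.
The reduction rules of~\cite{MNN20} may still shrink such instances, and so they keep their own interest as preprocessing.

The proofs use fewer assumptions than the theorems state.
Section~\ref{sec:general} needs only a given set~$X$ such that $G-X$ has $O(n)$~edges, together with a maximum matching of~$G-X$.
Section~\ref{sec:bipartite} uses that $G$~is bipartite only to find~$X$.
Hence Theorem~\ref{thm:chain} and Corollary~\ref{cor:chain} hold for \Match{} on general graphs if a set of $k$~vertices whose deletion leaves a chain graph is part of the input.
Under this assumption, this answers the final question of~\cite{MNN20}.

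Our argument does not settle their two questions on the feedback vertex number: whether size~$2^{O(k)}$ can be reached in $O(n+m)$~time, and whether polynomial size can be reached in $O(kn)$~time.

\end{document}
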